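\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{LTP}{The Local Triviality Problem}

\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\dist}{dist}

\newcommand{\id}{\mathrm{id}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
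\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}

\title{Local Triviality of Bundles of II$_1$ Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ozawa proved that separable $W^\ast$-bundles over finite-dimensional spaces are trivial when all their fibers are copies of the hyperfinite II$_1$ factor. We prove the converse for Connes-embeddable factors: every other such factor is the constant fiber of a bundle over $[0,1]$ that is not even locally trivial. For an arbitrary separable II$_1$ factor $M$ and each $n$, we give a necessary and sufficient condition for all bundles with fiber $M$ over spaces of dimension at most $n$ to be locally trivial. We also construct nowhere locally trivial bundles with uniform spectral gap, and we show that suitable property (T) fibers force local triviality on a dense open set. The positive results are obtained by selecting generators of the fibers continuously.
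\end{abstract}

\maketitle

\section{Introduction}

A measurable field of separable factors that are all isomorphic to each other is isomorphic to a constant field. This note studies the corresponding question for continuous fields. Given a II$_1$ factor $(M,\tau)$ and a compact metrizable space $X$, the role of the constant field is played by the \emph{trivial $W^\ast$-bundle} $C_\sigma(X,M)$, the algebra of norm-bounded functions $X\to M$ that are continuous for the norm $\|y\|_2\coloneqq\tau(y^*y)^{1/2}$. General $W^\ast$-bundles were introduced by Ozawa in \cite{Oz}.

Throughout, $M$ is a II$_1$ factor with separable predual. An \emph{$M$-bundle} is a $W^\ast$-bundle over a compact metrizable space which is separable in its uniform 2-norm and has all fibers isomorphic to $M$ (see \S\ref{ss:bundles}).

\begin{LTP}
For which II$_1$ factors $M$ is every $M$-bundle over a finite-dimensional space locally trivial?
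\end{LTP}

The hyperfinite II$_1$ factor $\cR$ is such a factor, since $\cR$-bundles over finite-dimensional spaces are trivial by \cite[\S 5]{Oz}. Evington and Pennig classified locally trivial $M$-bundles in terms of principal $\Aut(M)$-bundles, and they left open whether local triviality is automatic \cite{EP}. The first counterexample was found recently by Mommaerts \cite{Mo}. It is an $L(\bbF_\infty)$-bundle over $\bbN\cup\{\infty\}$, and it is detected by the failure of a uniform spectral gap condition, an obstruction that is only available for full factors.

Our first theorem solves the problem for all factors that embed into an ultrapower of $\cR$. This class includes the free group factors and the factors of all sofic ICC groups.

\begin{theorem}\label{thm:embeddable}
Suppose that $M$ is Connes-embeddable, and let $X$ be an infinite compact metrizable space of finite covering dimension. The following are equivalent.
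\begin{enumerate}
\item Every $M$-bundle over $X$ is trivial.
\item Every $M$-bundle over $X$ is locally trivial.
\item $M\cong\cR$.
\end{enumerate}
\end{theorem}

For a general factor we show that there are exactly two obstructions to local triviality, one in the ultrapower and one in the automorphism group. Fix a free ultrafilter $\omega$ on $\bbN$. All embeddings are unital. Call an embedding $\pi\colon M\to M^\omega$ \emph{standard} if there are $\alpha_j\in\Aut(M)$ such that $\pi(y)=(\alpha_j(y))_j$ for all $y\in M$. We give $\Aut(M)$ the topology of pointwise $\|\cdot\|_2$-convergence, and we write $\LC^n$ for local $n$-connectedness. The conditions $\LC^{-1}$ and $(-1)$-connected are vacuous for nonempty spaces.

\begin{theorem}\label{thm:general}
Let $n\ge0$, and consider $M$-bundles over spaces of covering dimension at most $n$.
\begin{enumerate}
\item\label{item:local} They are all locally trivial if and only if every embedding $M\to M^\omega$ is standard and $\Aut(M)$ is $\LC^{n-1}$.
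\item\label{item:global} They are all trivial if and only if both conditions in \eqref{item:local} hold and $\Aut(M)$ is $(n-1)$-connected.
\end{enumerate}
\end{theorem}

Uniqueness properties of embeddings into ultrapowers have been studied in their own right. Jung characterized $\cR$ among Connes-embeddable factors by the uniqueness, up to unitary conjugacy, of its embedding into $\cR^\omega$ \cite{Ju}. Atkinson, Goldbring and Kunnawalkam Elayavalli did the same for embeddings into $M^\omega$ up to automorphisms of $M^\omega$ \cite{AGK}. Theorem \ref{thm:embeddable} uses a continuous version of an elementary case of this phenomenon: matrix models of a non-hyperfinite factor cannot be induced by automorphisms.

When local triviality fails, one can ask how large the set of bad points may be. The answer depends on the fiber. We call a bundle \emph{nowhere locally trivial} if it is not trivial over any closed set with nonempty interior.

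\begin{theorem}\label{thm:generic}
\leavevmode
\begin{enumerate}
\item\label{item:gamma} If $M\not\cong\cR$ is Connes-embeddable and has property $\Gamma$, then there is a nowhere locally trivial $M$-bundle over the Cantor set.
\item\label{item:gap} Over every nonempty compact metrizable space without isolated points there is a nowhere locally trivial $L(\bbF_\infty)$-bundle which has uniform $w$-spectral gap in the sense of \cite{Mo}.
\item\label{item:T} Suppose that $M$ has property (T), and that an embedding $M\to M^t$ with $0<t<2$ necessarily has $t=1$ and is surjective. Then every $M$-bundle over a finite-dimensional space is locally trivial over a dense open set.
\end{enumerate}
\end{theorem}

Item \eqref{item:gap} shows that the necessary condition found in \cite{Mo} is not sufficient. For examples of factors as in \eqref{item:T}, see the description of embeddings between factors of wreath-like products in \cite{CIOS}.

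The positive results rest on Michael's finite-dimensional selection theorem \cite{Mi}. Deducing local triviality from that theorem and from the local connectedness of a structure group is a method of Dyer and Hamstrom \cite{DH}. Farah and Vaccaro applied Michael's theorem to compare projections in trivial $W^\ast$-bundles \cite{FV}, and we verify its connectivity hypothesis by translating each value into a group, as they do. To treat bundles that are not known to be trivial, we make the selection in the Polish space of generating sequences of the single factor $M$.

\subsection*{Summary of the paper}
Section \ref{S.2} describes $M$-bundles in terms of generating sequences and states the results we quote. Theorems \ref{thm:embeddable} and \ref{thm:general} are proved in Section \ref{S.3}, and Theorem \ref{thm:generic} in Section \ref{S.4}. In Section \ref{S.5} we discuss the limits of these results.

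\section{Preliminaries}\label{S.2}

\subsection{Generating sequences}
Let $\bbN=\{1,2,\dots\}$. Let $\cS$ be the set of sequences $a=(a_k)_{k\in\bbN}$ of self-adjoint contractions in $M$, with the complete metric
\[
d(a,b)\coloneqq\sum_{k}2^{-k}\|a_k-b_k\|_2 .
\]
We regard pairs $(a,b)$ and triples $(a,b,c)$ of elements of $\cS$ as elements of $\cS$ by interleaving. For every noncommutative polynomial $P$, the map $a\mapsto P(a)$ is Lipschitz from $(\cS,d)$ to $(M,\|\cdot\|_2)$.

The \emph{law} of $a$ is the functional $\law(a)\colon P\mapsto\tau(P(a))$. We metrize pointwise convergence of laws by $\sum_r2^{-r}|\ell(W_r)-\ell'(W_r)|$, where $(W_r)$ enumerates the monomials. The map $\law$ is then uniformly continuous on $\cS$.

Let $\cG\subseteq\cS$ consist of the sequences that generate $M$ as a von Neumann algebra. This set is dense, because the tail of any sequence can be replaced by a generating one. It is the intersection of the open sets
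\[
\{a\in\cS:\|P(a)-y\|_2<1/r\text{ for some polynomial }P\},
\]
where $r\in\bbN$ and $y$ ranges over a countable $\|\cdot\|_2$-dense subset of $M$. Hence $\cG$ is completely metrizable.

The group $\Aut(M)$ acts continuously and isometrically on $\cS$, and freely on $\cG$. We denote the distance between orbits by
\[
D(a,b)\coloneqq\inf_{\alpha\in\Aut(M)}d(\alpha(a),b).
\]

\begin{lemma}\label{lemma:orbits}
Let $a\in\cG$.
\begin{enumerate}
\item\label{item:closed} The orbit of $a$ is $\{b\in\cG:\law(b)=\law(a)\}$, and so it is closed in $\cG$.
\item\label{item:proper} For every neighborhood $W$ of $\id$ in $\Aut(M)$ there is a neighborhood $V$ of $a$ in $\cS$ such that $\alpha\in W$ whenever $\alpha(V)\cap V\ne\emptyset$.
\item\label{item:division} If $z\mapsto b(z)$ and $z\mapsto\alpha_z(b(z))$ are continuous maps from a topological space to $\cG$, then $z\mapsto\alpha_z\in\Aut(M)$ is continuous.
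\end{enumerate}
\end{lemma}

\begin{proof}
If $\law(a)=\law(b)$, then $a_k\mapsto b_k$ extends to an embedding of $M$ into itself, which is onto when $b\in\cG$. This gives \eqref{item:closed}.

For \eqref{item:proper}, fix $y\in M$ and $\e>0$. Choose a polynomial $P$ with $\|P(a)-y\|_2<\e$, and let $V\coloneqq\{b:\|P(b)-y\|_2<\e\}$. If both $b$ and $\alpha(b)$ are in $V$, then
\[
\|\alpha(y)-y\|_2\le\|\alpha(y-P(b))\|_2+\|P(\alpha(b))-y\|_2<2\e .
\]
A finite intersection of such sets $V$ is as required.

For \eqref{item:division}, note that $b(z)$ and $\alpha_{z_0}^{-1}\alpha_z(b(z))$ both tend to $b(z_0)$ as $z\to z_0$, and apply \eqref{item:proper}.
\end{proof}

Let $a\in\cG$. A sequence $(b^j)_j$ in $\cS$ with $\lim_\omega\law(b^j)=\law(a)$ defines an embedding $\pi\colon M\to M^\omega$ by $\pi(a_k)=(b^j_k)_j$. Every embedding arises in this way, and we say that $(b^j)_j$ \emph{represents} $\pi(a)$.

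\begin{lemma}\label{lemma:standard}
Let $a\in\cG$ and let $(b^j)_j$ represent $\pi(a)$. Then $\pi$ is standard if and only if $\lim_\omega D(a,b^j)=0$. If $\pi$ is not standard, then along a subsequence we have $\law(b^j)\to\law(a)$ and $\inf_jD(a,b^j)>0$. The indices of the subsequence can be taken in any prescribed member of $\omega$.
\end{lemma}

\begin{proof}
Since $a$ generates $M$, a sequence of automorphisms $(\alpha_j)_j$ induces $\pi$ exactly when $\lim_\omega d(\alpha_j(a),b^j)=0$. This proves the first assertion. If $\lim_\omega D(a,b^j)>\eta>0$, then for every $r$ the set of $j$ such that $D(a,b^j)>\eta$ and $\law(b^j)$ is within $1/r$ of $\law(a)$ belongs to $\omega$. The remaining assertions follow.
\end{proof}

\subsection{$W^\ast$-bundles and frames}\label{ss:bundles}
A \emph{$W^\ast$-bundle} over $X$ is a unital $C^\ast$-algebra $\cM$ with a unital central copy of $C(X)$ and a faithful tracial conditional expectation $E\colon\cM\to C(X)$, such that the unit ball of $\cM$ is complete for the uniform 2-norm $\|f\|_{2,X}\coloneqq\|E(f^*f)\|^{1/2}$.

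The \emph{restriction} of $\cM$ to a closed set $Y\subseteq X$ is its quotient by the ideal $\{f:E(f^*f)|_Y=0\}$. It is a $W^\ast$-bundle over $Y$ \cite[Proposition 2.9]{EP}. The restriction to a point is a tracial von Neumann algebra, called the \emph{fiber} at that point \cite[Theorem 11]{Oz}. An $M$-bundle is \emph{trivial over $Y$} if its restriction is isomorphic to $C_\sigma(Y,M)$ by an isomorphism that fixes $C(Y)$ and preserves $E$. It is \emph{locally trivial} over an open set if it is trivial over a closed neighborhood of each point of that set.

\begin{definition}
A \emph{frame} on $X$ is a function $a\colon X\to\cG$, not necessarily continuous, such that $x\mapsto\law(a(x))$ is continuous.
\end{definition}

Given a frame $a$, consider the $*$-algebra of functions $X\to M$ generated by $C(X)$ and the coordinates of $a$. Let $\cM_a$ be the set of norm-bounded functions that are uniform $\|\cdot\|_2$-limits of elements of this algebra.

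\begin{lemma}\label{lemma:frames}
For every frame $a$, the set $\cM_a$ is an $M$-bundle, and every $M$-bundle is isomorphic to one of this form. Moreover, $\cM_a$ is trivial over a closed set $Y$ if and only if there is a continuous map $F\colon Y\to\cG$ such that $F(y)$ is in the orbit of $a(y)$ for all $y\in Y$.
\end{lemma}

\begin{proof}
The estimate $\|fg-f'g'\|_2\le\|f\|\|g-g'\|_2+\|f-f'\|_2\|g'\|$, in which one chooses $g'$ before $f'$, shows that $\cM_a$ is closed under products. It is therefore a $C^\ast$-algebra, and its unit ball is complete in the uniform 2-norm. The function $E(f)\colon x\mapsto\tau(f(x))$ is continuous since $a$ is a frame. Thus $\cM_a$ is a separable $W^\ast$-bundle. Evaluation at $x$ identifies its fiber with a von Neumann subalgebra of $M$ containing $a(x)$, that is, with $M$.

Conversely, let $\cM$ be an $M$-bundle. Take any sequence of self-adjoint contractions which, together with $C(X)$, generates a $\|\cdot\|_{2,X}$-dense $*$-subalgebra. Once each fiber is identified with $M$, this sequence becomes a frame $a$, and $\cM$ becomes a dense subalgebra of $\cM_a$. Let $f\in\cM_a$ be a self-adjoint contraction, and let $g_j\in\cM$ be self-adjoint elements converging to $f$. The truncation $h(t)=\max\{-1,\min\{t,1\}\}$ is 1-Lipschitz for $\|\cdot\|_2$ on self-adjoint elements, so $h(g_j)\to f$. Completeness of the unit ball gives $f\in\cM$, and so $\cM=\cM_a$. The same argument shows that the restriction of $\cM_a$ to $Y$ is $\cM_{a|Y}$.

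An isomorphism $\cM_{a|Y}\to C_\sigma(Y,M)$ acts on each fiber by an automorphism of $M$, so it carries $a|Y$ to a map $F$ as in the statement. If such an $F$ is given, then applying the corresponding automorphisms pointwise gives $\cM_{a|Y}\cong\cM_F\subseteq C_\sigma(Y,M)$. Near each point of $Y$, an element of $C_\sigma(Y,M)$ is approximated by a polynomial in $F$. A partition of unity now shows that $\cM_F=C_\sigma(Y,M)$.
\end{proof}

We say that a frame $a$ is \emph{regular at $x$} if $D(a(y),a(x))\to0$ as $y\to x$, and \emph{regular} if this holds at all points. By Lemma \ref{lemma:frames}, regularity at $x$ means that $\cM_a$ is trivial over $\{x_j:j\in\bbN\}\cup\{x\}$ for every sequence $x_j\to x$. In particular it is necessary for triviality over a neighborhood of $x$.

\subsection{Continuous selections}
Let $Y$ be a topological space and let $\cF$ be a family of subsets of $Y$. The family is \emph{equi-$\LC^{m}$} if every neighborhood $U$ of a point of $\bigcup\cF$ contains a neighborhood $V$ of that point with the following property: for all $A\in\cF$ and $0\le k\le m$, every continuous map $S^k\to A\cap V$ is null-homotopic in $A\cap U$. The space $Y$ is $\LC^m$ if $\{Y\}$ is equi-$\LC^m$.

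A map $\Phi\colon X\to\cF$ is \emph{lower semicontinuous} if $\{x:\Phi(x)\cap U\ne\emptyset\}$ is open whenever $U\subseteq Y$ is. A \emph{selection} of $\Phi$ is a continuous map $F$ with $F(x)\in\Phi(x)$ for all $x$ in its domain.

\begin{theorem}[{\cite[Theorem 1.2]{Mi}}]\label{thm:michael}
Let $X$ be compact metrizable with $\dim X\le n$, and let $\cF$ be an equi-$\LC^{n-1}$ family of nonempty closed subsets of a completely metrizable space. Then every lower semicontinuous map $\Phi\colon X\to\cF$ has a selection on a neighborhood of each point. If all members of $\cF$ are $(n-1)$-connected, then $\Phi$ has a selection on $X$.
\end{theorem}

\subsection{Property (T) and unitary groups}
The next two theorems are needed only for Theorem \ref{thm:generic}\eqref{item:T}.

\begin{theorem}[\cite{Co74,Co80,CJ}]\label{thm:T}
Suppose that $M$ has property (T).
\begin{enumerate}
\item\label{item:kazhdan} There are a finite set $F\subseteq M$ and $\kappa>0$ such that, in any Hilbert $M$-bimodule, a unit vector $\xi$ with $\max_{y\in F}\|y\xi-\xi y\|\le\kappa$ is at distance less than $1/2$ from a central vector.
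\item\label{item:full} We have $M'\cap M^\omega=\bbC1$, the subgroup $\Inn(M)$ is open in $\Aut(M)$, and $\Ad\colon\cU(M)/\bbT\to\Inn(M)$ is a homeomorphism.
\end{enumerate}
\end{theorem}

Jekel, Ryder and White proved that trivial bundles of II$_1$ factors are selfless. We use the following consequence.

\begin{theorem}[{\cite[Theorem E(i)]{JRW}}]\label{thm:JRW}
For every compact Hausdorff space $K$, the unitaries with finite spectrum are norm-dense in the unitary group of $C_\sigma(K,M)$.
\end{theorem}

\section{The Local Triviality Problem}\label{S.3}

We begin with the converse to Ozawa's theorem.

\begin{proof}[Proof of Theorem \ref{thm:embeddable}]
The implication (3)$\Rightarrow$(1) is in \cite[\S 5]{Oz}, and (1)$\Rightarrow$(2) is clear. Assume (2), and fix $a\in\cG$. Since $M$ embeds into $\cR^\omega$, there are sequences $b^j$ of self-adjoint contractions in $\cR$ with $\law(b^j)\to\law(a)$. Fix a unital copy of $\cR\bar\otimes\cR$ in $M$ and an increasing family of projections $p_s\in\cR$ with $\tau(p_s)=s$ for $s\in[0,1]$. Set
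\[
b(j+s)\coloneqq b^j\otimes(1-p_s)+b^{j+1}\otimes p_s,\quad j\in\bbN,\ s\in[0,1].
\]
This defines a continuous path $b\colon[1,\infty)\to\cS$. The law of $b(j+s)$ is $(1-s)\law(b^j)+s\law(b^{j+1})$, so $\law(b(t))\to\law(a)$ as $t\to\infty$.

Let $x_0$ be a non-isolated point of $X$, and let $r\colon X\to[0,1]$ be a continuous function vanishing exactly at $x_0$. Define
\[
c(x_0)\coloneqq(a,0),\qquad c(x)\coloneqq\big(b(1/r(x)),\,r(x)a\big),\quad x\ne x_0 .
\]
Each $c(x)$ generates $M$, and $c$ is continuous away from $x_0$. As $x\to x_0$, the distance from $c(x)$ to $(b(1/r(x)),0)$ tends to zero, and hence $\law(c(x))\to\law(c(x_0))$. Thus $c$ is a frame.

By (2), the frame $c$ is regular at $x_0$. This gives $t_j\to\infty$ and $\alpha_j\in\Aut(M)$ such that $\alpha_j(b(t_j))\to a$. Polynomials in $a$ are dense in $M$, so every finite subset of $M$ lies arbitrarily close in $\|\cdot\|_2$ to one of the hyperfinite subfactors $\alpha_j(\cR\bar\otimes\cR)$. It then also lies arbitrarily close to a finite-dimensional subalgebra. By the Murray--von Neumann uniqueness theorem \cite{MvN}, $M\cong\cR$.
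\end{proof}

The main step towards Theorem \ref{thm:general} is to decide when local triviality can be tested on convergent sequences.

\begin{proposition}\label{prop:regular}
Let $n\ge0$, and consider the bundles $\cM_a$, where $a$ is a regular frame on a compact metrizable space of dimension at most $n$.
\begin{enumerate}
\item They are all locally trivial if and only if $\Aut(M)$ is $\LC^{n-1}$.
\item They are all trivial if and only if $\Aut(M)$ is $\LC^{n-1}$ and $(n-1)$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\Aut(M)$ is $\LC^{n-1}$, and let $a$ be a regular frame on $X$, where $\dim X\le n$. Let $\cF$ be the family of all orbits in $\cG$, and let $\Phi(x)$ be the orbit of $a(x)$. By Lemma \ref{lemma:orbits}, each orbit is closed in $\cG$ and homeomorphic to $\Aut(M)$.

\begin{claim}
The map $\Phi\colon X\to\cF$ is lower semicontinuous.
\end{claim}

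\begin{proof}
If $b\in\Phi(x)$, then the distance from $b$ to $\Phi(y)$ is $D(a(y),a(x))$, which tends to zero as $y\to x$.
\end{proof}

\begin{claim}
The family $\cF$ is equi-$\LC^{n-1}$.
\end{claim}

\begin{proof}
Let $U$ be a neighborhood of $b\in\cG$. Since the action is continuous, there are neighborhoods $W_1$ of $\id$ and $V_1$ of $b$ such that $\alpha(V_1)\subseteq U$ for all $\alpha\in W_1$. Choose a neighborhood $W_2\subseteq W_1$ of $\id$ such that maps $S^k\to W_2$ with $k\le n-1$ are null-homotopic in $W_1$. Then choose a neighborhood $V\subseteq V_1$ of $b$ by applying Lemma \ref{lemma:orbits}\eqref{item:proper} to $W_2$.

Let $A\in\cF$, let $k\le n-1$, and let $f\colon S^k\to A\cap V$ be continuous. Fix $z_0\in S^k$ and write $f(z)=\alpha_z(f(z_0))$. The map $z\mapsto\alpha_z$ is continuous by Lemma \ref{lemma:orbits}\eqref{item:division}, and it takes values in $W_2$ by the choice of $V$. If $(\alpha_{z,t})$ is a null-homotopy of this map in $W_1$, then $\alpha_{z,t}(f(z_0))$ is a null-homotopy of $f$ in $A\cap U$.
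\end{proof}

By Theorem \ref{thm:michael}, the map $\Phi$ has local selections, and it has a global one if $\Aut(M)$ is $(n-1)$-connected. Lemma \ref{lemma:frames} turns these into trivializations. This proves sufficiency in both statements.

For necessity we use a clutching construction. Fix $a\in\cG$. Given a continuous map $f\colon S^k\to\Aut(M)$ and $\e\in(0,1]$, define a continuous map $c\colon S^k\times[0,1]\to\cG$ by
\begin{equation}\label{eq:clutch}
c(z,t)\coloneqq\big((1-t)a+tf(z)(a),\ \e(1-t)a,\ \e tf(z)(a)\big).
\end{equation}
Neither $c(z,0)=(a,\e a,0)$ nor $f(z)^{-1}(c(z,1))=(a,0,\e a)$ depends on $z$. Let $S^{k+1}$ be obtained from $S^k\times[0,1]$ by collapsing each end to a point. After choosing one of the values $c(z,1)$ at the upper pole, we obtain a frame on $S^{k+1}$. It is continuous away from that pole. It is also regular at that pole, since $f(z)^{-1}(c(z,t))\to(a,0,\e a)$ uniformly in $z$ as $t\to1$.

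Suppose that this frame gives a trivial bundle, and let $F\colon S^{k+1}\to\cG$ be as in Lemma \ref{lemma:frames}. Let $\beta(z,t)$ be the unique automorphism with
\begin{equation}\label{eq:beta}
\beta(z,t)(c(z,t))=F([z,t]).
\end{equation}
The map $\beta$ is continuous by Lemma \ref{lemma:orbits}\eqref{item:division}. As the action on $\cG$ is free, neither $\beta(z,0)$ nor $\beta(z,1)f(z)$ depends on $z$. Therefore
\begin{equation}\label{eq:homotopy}
(z,t)\mapsto\beta(z,0)^{-1}\beta(z,t)f(z)
\end{equation}
is a null-homotopy of $f$. This shows that $(n-1)$-connectedness is necessary in (2).

It remains to show that $\LC^{n-1}$ is necessary in (1). If it fails, then it fails at $\id$. So there are $k\le n-1$, a neighborhood $W$ of $\id$, and maps $f_j\colon S^k\to W$ which converge uniformly to $\id$ and are not null-homotopic in $W$. Let $X$ be the one-point compactification of a disjoint union of copies $X_j$ of $S^{k+1}$, so that $\dim X=k+1\le n$. On $X_j$ take the frame constructed above from $f_j$ and $\e=1/j$, and at $\infty$ take the value $(a,0,0)$. The maps $c_j$ given by \eqref{eq:clutch} converge uniformly to $(a,0,0)$, so this is a regular frame on $X$.

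Assume that its bundle is trivial over a neighborhood of $\infty$, and let $F$ be as in Lemma \ref{lemma:frames}. After composing with an automorphism, $F(\infty)=(a,0,0)$. For large $j$ the domain of $F$ contains $X_j$, and \eqref{eq:beta} defines maps $\beta_j$. Both $c_j$ and $F|X_j$ converge uniformly to $(a,0,0)$, so $\beta_j\to\id$ uniformly by Lemma \ref{lemma:orbits}\eqref{item:proper}. For large $j$ the null-homotopy \eqref{eq:homotopy} of $f_j$ thus stays in $W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that all embeddings $M\to M^\omega$ are standard. If a frame $a$ were not regular at $x$, there would be $x_j\to x$ with $\inf_jD(a(x),a(x_j))>0$. Since $\law(a(x_j))\to\law(a(x))$, this contradicts Lemma \ref{lemma:standard}. So all frames are regular.

Suppose instead that some embedding is not standard. Lemma \ref{lemma:standard} gives $a\in\cG$ and $b^j\in\cS$ with $\law(b^j)\to\law(a)$ and $\inf_jD(a,b^j)>0$. Then
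\[
j\mapsto(b^j,a/j),\qquad\infty\mapsto(a,0)
\]
is a frame on the zero-dimensional space $\bbN\cup\{\infty\}$. It is not regular at $\infty$, so its bundle is not locally trivial.

Both parts of the theorem now follow from Lemma \ref{lemma:frames} and Proposition \ref{prop:regular}.
\end{proof}

\section{Generic Local Triviality}\label{S.4}

Regularity on a dense open set is governed by a local form of the condition on embeddings in Theorem \ref{thm:general}. We view $M$ inside $M^\omega$ as the constant sequences, and we write $\dist_2$ for distance in the 2-norm.

\begin{definition}
The factor $M$ is \emph{locally rigid} if there are a finite set $F\subseteq M$ and $\delta>0$ such that every embedding $\pi\colon M\to M^\omega$ with $\dist_2(y,\pi(M))\le\delta$ for all $y\in F$ is standard.
\end{definition}

\begin{proposition}\label{prop:dichotomy}
If $M$ is locally rigid, then every frame on a compact metrizable space is regular at all points of a dense open set. If $M$ is not locally rigid, then there is a nowhere locally trivial $M$-bundle over the Cantor set.
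\end{proposition}

\begin{proof}
Let $F$ and $\delta$ witness local rigidity, and let $a$ be a frame on $X$. Given $\e>0$ and a tuple $P=(P_y)_{y\in F}$ of polynomials with coefficients in $\bbQ[i]$, let $X(P,\e)$ be the set of those $x$ for which some $b$ in the orbit of $a(x)$ satisfies
\begin{equation}\label{eq:witness}
\|P_y(b)-y\|_2<\e,\quad y\in F.
\end{equation}

\begin{claim}\label{claim:limit}
If $x_j\in X(P,\delta)$ and $x_j\to x$, then $D(a(x_j),a(x))\to0$.
\end{claim}

\begin{proof}
Otherwise we may assume that these distances are bounded away from zero. Choose $b^j$ in the orbit of $a(x_j)$ as in \eqref{eq:witness}. The sequence $(b^j)_j$ represents $\pi(a(x))$ for an embedding $\pi$, and $\|\pi(P_y(a(x)))-y\|_2\le\delta$ for $y\in F$. Hence $\pi$ is standard, which contradicts Lemma \ref{lemma:standard}.
\end{proof}

Let $O\subseteq X$ be open and nonempty. The countably many sets $X(P,\delta/2)$ cover $X$, so by the Baire category theorem one of them is dense in a nonempty open set $V\subseteq O$. Given $x\in V$, take $x_j\in X(P,\delta/2)$ converging to $x$, with witnesses $b^j$. By Claim \ref{claim:limit}, the distance from $b^j$ to the orbit of $a(x)$ tends to zero. The maps $P_y$ are Lipschitz, so $x\in X(P,\delta)$. Thus $V\subseteq X(P,\delta)$, and a second application of Claim \ref{claim:limit} shows that $a$ is regular at every point of $V$. This proves the first assertion.

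From now on assume that $M$ is not locally rigid.

\begin{claim}\label{claim:jump}
For all $a\in\cG$ and $\e>0$ there are $c\in\cG$ and $b^j\in\cG$ such that $d(b^j,a)<\e$ for all $j$, $\law(b^j)\to\law(c)$, and $\inf_jD(c,b^j)>0$.
\end{claim}

\begin{proof}
Choose $r\in\bbN$ and $\delta>0$ with $\delta+2^{1-r}<\e$. There is a non-standard embedding $\pi$ with $\dist_2(a_k,\pi(M))\le\delta$ for $k\le r$. For these $k$ put $c_k\coloneqq\pi^{-1}(E_{\pi(M)}(a_k))$, where $E_{\pi(M)}$ is the trace-preserving conditional expectation. Choose the remaining coordinates so that $c\in\cG$. Since $\cG$ is dense in $\cS$, we can represent $\pi(c)$ by a sequence $(b^j)_j$ in $\cG$. Then $\lim_\omega d(b^j,a)\le\delta+2^{1-r}<\e$, and Lemma \ref{lemma:standard} provides the required subsequence.
\end{proof}

Let $X$ be the Cantor set. We define nonempty clopen sets $X_s$ and points $q_s\in X_s$ by recursion on finite sequences $s$ of positive integers. Start with $X_\emptyset=X$. Given $X_s$, pick any $q_s\in X_s$ and partition $X_s\setminus\{q_s\}$ into nonempty compact open sets $X_{sj}$, $j\in\bbN$, of diameter at most $2^{-|s|}$. Every neighborhood of $q_s$ contains all but finitely many of the sets $X_{sj}$. The points $q_s$ are dense in $X$. The remaining points correspond to the infinite sequences $\sigma\in\bbN^\bbN$, via $\{x_\sigma\}=\bigcap_rX_{\sigma|r}$.

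Let $d'$ be a complete compatible metric on $\cG$, and put $\e_s\coloneqq2^{-(s_1+\dots+s_r)}$ for $s=(s_1,\dots,s_r)$. Starting from any $a^\emptyset\in\cG$ and applying Claim \ref{claim:jump} recursively, we find $a^s,c^s\in\cG$ such that $a^{sj}$ is within $\e_s$ of $a^s$ for both $d$ and $d'$, and
\begin{equation}\label{eq:tree}
\lim_j\law(a^{sj})=\law(c^s),\qquad\inf_jD(c^s,a^{sj})>0 .
\end{equation}
If $t$ extends $s$, then $a^t$ is within $2\e_s$ of $a^s$ for both metrics. We can therefore define $a\colon X\to\cG$ by
\[
a(q_s)\coloneqq c^s,\qquad a(x_\sigma)\coloneqq\lim_ra^{\sigma|r}.
\]

For each $x\in X_s$, the law of $a(x)$ is a limit of laws of sequences within $d$-distance $2\e_s$ of $a^s$. Recall that $\law$ is uniformly continuous. Since $\e_{\sigma|r}\to0$ as $r\to\infty$, the map $\law\circ a$ is continuous at $x_\sigma$. Since $\e_{sj}\to0$ as $j\to\infty$, the first part of \eqref{eq:tree} shows that it is continuous at $q_s$. Thus $a$ is a frame.

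Finally, fix $s$ and choose $y_j\in X_{sj}$ of the form $x_\sigma$. Then $y_j\to q_s$ and $d(a(y_j),a^{sj})\to0$. By the second part of \eqref{eq:tree}, the frame is not regular at $q_s$. These points are dense, so $\cM_a$ is nowhere locally trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
\eqref{item:gamma} By Proposition \ref{prop:dichotomy} it suffices to show that $M$ is not locally rigid. Property $\Gamma$ implies that $M'\cap M^\omega$ is diffuse \cite{Co74}, so it contains nonzero projections $q$ of arbitrarily small trace. Write $q=(q_j)_j$ for projections $q_j\in M$ of trace $\tau(q)$, and choose hyperfinite II$_1$ subfactors $R_j\subseteq q_jMq_j$. Since $M$ is Connes-embeddable, there is an embedding $\rho\colon M\to\prod_\omega R_j\subseteq qM^\omega q$. The embedding
\[
\pi(y)\coloneqq y(1-q)+\rho(y),\quad y\in M,
\]
satisfies $\|\pi(y)-y\|_2\le2\|y\|\tau(q)^{1/2}$. It is therefore enough to prove that $\pi$ is not standard.

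Suppose that $\pi$ is induced by $(\alpha_j)_j$. Put $e_j\coloneqq\alpha_j^{-1}(q_j)$ and $Q_j\coloneqq\alpha_j^{-1}(R_j)$. As $q$ commutes with $\pi(M)$ and $\pi(y)q=\rho(y)$, the projection $e\coloneqq(e_j)_j$ commutes with $M$, and $Me\subseteq\prod_\omega Q_j$. Let $E_j\colon e_jMe_j\to Q_j$ be the trace-preserving expectation, and set
\[
\Psi_j(y)\coloneqq\tau(q)^{-1}E_j(e_jye_j),\quad y\in M.
\]
The functional $y\mapsto\tau(ye)$ is a trace on the factor $M$, so for $y,z\in M$ we get
\[
\lim_\omega\tau(\Psi_j(y)z)=\tau(q)^{-1}\tau(yez)=\tau(yz).
\]
Each $Q_j$ is injective, so $\Psi_j$ extends to a completely positive map from $B(L^2(M))$ to $Q_j\subseteq M$ of norm $\tau(q)^{-1}$. The point-ultraweak limit of these extensions along $\omega$ is a completely positive projection onto $M$. Thus $M$ is injective, and $M\cong\cR$ by Connes' theorem \cite{Co76}. This is a contradiction.

\eqref{item:gap} Like the example in \cite{Mo}, this one is a subbundle of a trivial bundle. Let $X$ be the given space, and let $(q_n)_n$ be a dense sequence of distinct points in it. Let $G$ be the free group on $s,t,g_1,g_2,\dots$. Let $\chi_n\colon G\to\bbZ/2$ be the homomorphism that is nontrivial on $g_n$ and trivial on the other generators. Put $G_{q_n}\coloneqq\ker\chi_n$, put $G_x\coloneqq G$ for all other $x$, and define
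\[
\cN\coloneqq\{f\in C_\sigma(X,L(G)):f(x)\in L(G_x)\text{ for all }x\in X\}.
\]
This is a separable $W^\ast$-bundle. For $g\in G$ the set $\{x:g\notin G_x\}$ is finite, and $hu_g\in\cN$ whenever $h\in C(X)$ vanishes on it. Hence the fiber of $\cN$ at $x$ is all of $L(G_x)$. Each $G_x$ is free of countably infinite rank, so $\cN$ is an $L(\bbF_\infty)$-bundle.

The conjugation action of $\langle s,t\rangle$ on $G\setminus\{1\}$ has cyclic stabilizers. The associated unitary representation is thus weakly contained in the regular representation of a nonamenable group, and it has no almost invariant vectors. So there is $C>0$ such that
\begin{equation}\label{eq:gap}
\|y-\tau(y)1\|_2\le C\max\{\|[y,u_s]\|_2,\|[y,u_t]\|_2\},\quad y\in L(G).
\end{equation}
The constant functions $u_s$ and $u_t$ belong to $\cN$. Applying \eqref{eq:gap} pointwise gives
\[
\|f-E(f)\|_{2,X}\le C\max\{\|[f,u_s]\|_{2,X},\|[f,u_t]\|_{2,X}\},\quad f\in\cN .
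\]
In particular, contractions that almost commute with $u_s$ and $u_t$ are uniformly close to $C(X)$, which is uniform $w$-spectral gap.

Assume that $\cN$ is trivial over a neighborhood of some $q_n$. Put $N\coloneqq L(G_{q_n})$ and $u\coloneqq u_{g_n}$. As $X$ has no isolated points, we can choose $x_j\to q_n$ with $G_{x_j}=G$. The trivialization gives isomorphisms $\theta_j\colon L(G)\to N$ such that $\theta_j(f(x_j))\to f(q_n)$ for all $f\in\cN$. Since also $f(x_j)\to f(q_n)$, we have $\theta_j(y)\to y$ for all $y\in N$.

Let $w_j\coloneqq\theta_j(u)\in\cU(N)$. The unitary $u$ normalizes $N$, so for $y\in N$ we have
\[
w_j\theta_j(y)w_j^*=\theta_j(uyu^*)\to uyu^*.
\]
Hence the unitaries $u^*w_j$ asymptotically commute with $N$, and in particular with $u_s$ and $u_t$. But $\tau(u^*w_j)=0$, since $u$ is orthogonal to $N$. This contradicts \eqref{eq:gap}. The points $q_n$ are dense, so $\cN$ is nowhere locally trivial.

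\eqref{item:T} We need two facts about $M$. The proof of the first uses Christensen's averaging argument in the basic construction \cite{Ch}.

\begin{claim}\label{claim:rigid}
The factor $M$ is locally rigid.
\end{claim}

\begin{proof}
Take $F$ and $\kappa$ from Theorem \ref{thm:T}\eqref{item:kazhdan}. Let $\pi\colon M\to M^\omega$ be an embedding whose image $P$ satisfies $\dist_2(y,P)\le\kappa/2$ for all $y\in F$. The basic construction $B\coloneqq\langle M^\omega,e_P\rangle$ is a semifinite factor, with a trace normalized by $\Tr(e_P)=1$, and $e_PBe_P=Pe_P$. In the $M$-bimodule $L^2(B,\Tr)$ we have
\[
\|ye_P-e_Py\|_{2,\Tr}=\sqrt2\,\dist_2(y,P)\le\kappa,\quad y\in F.
\]
So the orthogonal projection $T$ of $e_P$ onto the central vectors satisfies $\|T-e_P\|_{2,\Tr}<1/2$.

The vector $T$ is the element of minimal norm in the closed convex hull of $\{ue_Pu^*:u\in\cU(M)\}$. Therefore $T\in M'\cap B$, $0\le T\le1$ and $\Tr(T)\le1$. Moreover $\|T\|\ge\Tr(Te_P)>1/2$. It follows that the spectral projection $f\coloneqq\chi_{(1/2,1]}(T)$ commutes with $M$, and that $t\coloneqq\Tr(f)$ satisfies $0<t<2$.

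Now $y\mapsto yf$ embeds $M$ into $fBf\cong P^t\cong M^t$. By hypothesis $t=1$ and $Mf=fBf$. Choose $v\in B$ with $v^*v=e_P$ and $vv^*=f$. The formula $\theta(y)e_P=v^*yv$ defines an isomorphism $\theta\colon M\to P$ with $yv=v\theta(y)$. Since $v$ commutes with the right action of $P$, the unit vector $w\coloneqq v(\hat1)\in L^2(M^\omega)$ satisfies $yw=w\theta(y)$ for all $y\in M$.

The element $ww^*\in L^1(M^\omega)$ commutes with $M$, so it equals $1$ by Theorem \ref{thm:T}\eqref{item:full}. Thus $w$ is a unitary of $M^\omega$, and $\theta=\Ad(w^*)|_M$. Lift $w$ to unitaries $w_j\in M$, and let $\gamma\coloneqq\theta^{-1}\circ\pi\in\Aut(M)$. Then $\pi$ is induced by the automorphisms $\Ad(w_j^*)\circ\gamma$.
\end{proof}

\begin{claim}\label{claim:LC}
The group $\Aut(M)$ is $\LC^m$ for all $m$.
\end{claim}

\begin{proof}
By Theorem \ref{thm:T}\eqref{item:full}, every automorphism near $\id$ is $\Ad(u)$ for a unique unitary $u$ with $\tau(u)>0$, and $u$ depends continuously on the automorphism. It is therefore enough to show, for $0<\e<1$, that a continuous map $u\colon S^k\to\cU(M)$ with values in the open $\|\cdot\|_2$-ball of radius $\e$ about $1$ is null-homotopic in the ball of radius $3\e$.

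By Theorem \ref{thm:JRW} there is a unitary $v\in C_\sigma(S^k,M)$ with finite spectrum such that $\|u-v\|<\e$. The path $v\exp(t\log(v^*u))$, $t\in[0,1]$, joins $v$ to $u$ and stays within $\e$ of $v$ in norm. Write $v=\exp(ih)$, with $h\in C^\ast(v)$ self-adjoint and $\|h\|\le\pi$. Functional calculus gives
\[
\|\exp(ith(z))-1\|_2\le\|v(z)-1\|_2<2\e,\quad z\in S^k,\ t\in[0,1].
\]
The two paths together form the required null-homotopy.
\end{proof}

Let $\cM_a$ be an $M$-bundle over a finite-dimensional space. By Claim \ref{claim:rigid} and Proposition \ref{prop:dichotomy}, the frame $a$ is regular on a dense open set $V$. By Claim \ref{claim:LC} and Proposition \ref{prop:regular}, the restriction of $\cM_a$ to any compact subset of $V$ is locally trivial. Hence $\cM_a$ is locally trivial over $V$.
\end{proof}

\section{Concluding remarks}\label{S.5}

For factors that are not Connes-embeddable, Theorem \ref{thm:general} reduces the local triviality problem to two properties of the factor alone. We do not decide here whether any such factor has both, so we make no claim about Theorem \ref{thm:embeddable} without its embeddability assumption.

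The condition on $\Aut(M)$ in Proposition \ref{prop:regular} is a real restriction. By \cite{FaV} there is a II$_1$ factor $M$ for which $\Out(M)$ is isomorphic to $(\bbZ/2)^\bbN$ as a topological group. The quotient map $\Aut(M)\to\Out(M)$ is open, so $\Aut(M)$ is not $\LC^0$. Proposition \ref{prop:regular} then yields an $M$-bundle over a one-dimensional space which is trivial over every zero-dimensional closed subset and is not locally trivial.

Theorem \ref{thm:generic}\eqref{item:T} can be iterated. Restricting to the complement of the dense open set and repeating the argument transfinitely, one partitions the base into countably many locally closed sets, over each of which the bundle is locally trivial. For the bundles in Theorem \ref{thm:generic}\eqref{item:gamma} and \eqref{item:gap}, the Baire category theorem rules out any such partition.

Finally, the non-trivial bundle in the proof of Theorem \ref{thm:embeddable} exists over every infinite compact metrizable space, whatever its dimension. Our proofs of local triviality use finite-dimensionality through Theorem \ref{thm:michael}, and they do not apply to infinite-dimensional base spaces.

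\end{document}
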